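\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\cC}{\mathcal C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nonexistence of slow vortex-carrying gravity waves]{Gravity water waves with compactly supported vorticity:\\ nonexistence of slow solitary waves in deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitary capillary--gravity waves on deep water can carry a point vortex, or a small core of positive vorticity, at every sufficiently small speed. We prove that these waves have no counterpart without surface tension. For given gravity, circulation and core radius, no sufficiently slow solitary gravity wave has vorticity of one sign confined to a submerged disk of that radius. The result covers point vortices, patches and smooth cores. It assumes no symmetry, smallness, decay rate or vorticity law. For a single point vortex we also exclude fast waves, and we show that waves of small slope do not exist at any speed. The proof rests on a weighted identity that controls the free surface up to its stagnation points. This allows us to continue the Bernoulli equation analytically from the surface to the vortex core. There the existence of a wave would force a divergent power series to converge.
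\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Gravity water waves; compactly supported vorticity; point vortices; nonexistence; analytic continuation

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 76B15; Secondary 76B25, 76B47, 35R35, 34M40.

\tableofcontents

\section{Introduction}\label{sec1}

This paper asks whether surface tension is needed for a slow solitary wave on deep water to carry a vortex. The fluid is two-dimensional, inviscid and incompressible. Seen from a frame traveling with velocity $-We_1$, it fills the region $\Omega=\{\zeta=\zeta_1+\ii\zeta_2:\zeta_2<\eta(\zeta_1)\}$. The relative velocity $v=(v_1,v_2)$ and the pressure $\mathsf P$ satisfy
\begin{equation*}
(v\cdot\nabla)v+\nabla\mathsf P+ge_2=0,\qquad \nabla\cdot v=0\qquad\text{in }\Omega,\tag{1a}\label{1a}
\end{equation*}
where $g>0$. Let $n$ be the normal and $\kappa$ the curvature of the surface, and let $\sigma\ge0$ be the surface tension. The boundary conditions are
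\begin{equation*}
v\cdot n=0,\qquad \tfrac12|v|^2+g\eta+\sigma\kappa=\tfrac12W^2\qquad\text{on }\partial\Omega.\tag{1b}\label{1b}
\end{equation*}
The wave is solitary if
\begin{equation*}
\eta\to0\quad\text{as }|\zeta_1|\to\infty,\qquad v\to We_1\quad\text{as }|\zeta|\to\infty\text{ in }\overline\Omega.\tag{1c}\label{1c}
\end{equation*}
We write $\omega=\operatorname{curl}v$ for the vorticity and $\Gamma=\int\omega$ for the circulation.

For $\sigma>0$, Shatah, Walsh and Zeng \cite{SWZ} constructed solutions with a point vortex or a small vortex core, using $\Gamma$ as a small parameter. Conditional stability of the point-vortex waves was proved in \cite{VWW}. Du and Zou \cite{DZ1} fixed $\Gamma$ and obtained a point-vortex wave at every small speed. The vortex lies at depth close to $a_0=\Gamma/(4\pi W)$, and
\begin{equation}\label{profile}
\eta(a_0X)=-\frac{4W^2}{g}\,\frac{1-X^2}{(1+X^2)^2}+O(W^4).
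\end{equation}
They also replaced the point vortex by a smooth positive core, and continued the branch globally in \cite{DZ2}. In the local constructions of \cite{SWZ,DZ1}, the number $W^3/(g\Gamma)$ tends to zero. In finite depth, vortex-carrying solitary waves exist with surface tension \cite{SlWZ} and, at supercritical speeds, without it \cite{CVWW}.

The leading term in \eqref{profile} does not involve $\sigma$, so one may expect these waves to survive at $\sigma=0$. However, the symbol $g-W^2|k|$ of the linearized problem then has real zeros, and for this reason the pure-gravity case is left open in \cite{DZ1}. Known nonexistence theorems do not settle it. Those of Craig \cite{Craig}, Hur \cite{Hur}, and Ifrim and Tataru \cite{IT} concern irrotational flow; see \cite{LN} for a recent result in three dimensions. With localized vorticity, Chen, Walsh and Wheeler \cite{CWW} showed under decay assumptions that $\int\eta=0$. The leading term of \eqref{profile} satisfies this condition.

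The applied literature suggests a much smaller obstruction. Forbes \cite{Forbes} computed wave trains behind a vortex held in a stream. Shelton and Trinh \cite{ST}, using the formal exponential asymptotics of Chapman and Vanden-Broeck \cite{CV}, found that such waves are exponentially small at low speed. Effects of this kind are usually detected through an inner equation near a complex singularity, an idea used by Kruskal and Segur \cite{KS}. Rigorous examples include \cite{AM} for a model equation and \cite{Sun} for small irrotational waves with surface tension in finite depth.

We prove that the slow waves do not exist when $\sigma=0$. The argument applies to the full equations, and it does not assume that the wave is close to \eqref{profile}.

\subsection{Main results}

Since $(v,W)\mapsto(-v,-W)$ preserves the equations, it suffices to consider vorticity of positive sign.

\begin{definition}\label{def}
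A \emph{solitary gravity wave with positive vorticity} is a triple $(\eta,v,W)$, with $W\in\R$ and $\eta\in C^{2,\alpha}_{\rm loc}(\R)$ for some $\alpha\in(0,1)$, that has the following properties. The field $v$ is divergence free, is continuous near $\partial\Omega$ up to the boundary, and satisfies \eqref{1b} with $\sigma=0$ and \eqref{1c}. The vorticity has compact support in $\Omega$, its circulation $\Gamma$ is positive, and one of two conditions holds.
\begin{enumerate}
\item[(a)] $0\le\omega\in L^\infty$, $v$ is continuous, and \eqref{1a} holds in the sense of distributions.
\item[(b)] $\omega$ is a finite sum of point vortices of positive circulation, and \eqref{1a} holds away from them. At each vortex the regular drift, that is, $v$ minus the singular field of that vortex, vanishes.
\end{enumerate}
\end{definition}

\noindent\textit{Slow waves.}
The only length that can be formed from $\Gamma$ and $g$ is $(\Gamma^2/g)^{1/3}$. At this distance from a vortex, the centripetal acceleration is comparable to gravity. We measure the core in this unit.

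\begin{theorem}[Nonexistence of slow waves]\label{thmA}
For every $K>0$ there is $\varepsilon_K>0$ with the following property. Suppose that a solitary gravity wave with positive vorticity satisfies
\begin{equation}\label{core}
\supp\omega\subset\overline{B_r(\zeta_0)},\qquad B_{2r}(\zeta_0)\subset\Omega,\qquad 0<r\le K(\Gamma^2/g)^{1/3}
\end{equation}
for some $\zeta_0$ and $r$. Then
\[
W^3>\varepsilon_K\,g\Gamma .
\]
\end{theorem}

Thus, once $g$, $\Gamma$ and a bound for the core radius are fixed, there are no waves of small speed. In particular, Theorems~1.1 and~1.3 of \cite{DZ1} are false for $\sigma=0$, and so is the solitary point-vortex theorem of \cite{SWZ}. The constant $\varepsilon_K$ does not depend on the depth of the core, on the distribution of vorticity in it, or on any norm of $\eta$.

\smallskip
\noindent\textit{Waves of arbitrary speed.}
A single point vortex satisfies \eqref{core} for all small $r$. In this case we obtain information at every speed.

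\begin{theorem}[Speed and slope]\label{thmB}
Consider a solitary gravity wave with positive vorticity.
\begin{enumerate}
\item[(i)] We have $W>0$, and the free surface contains at least two stagnation points.
\item[(ii)] If $\omega$ is a single point vortex and $\theta_*:=\max|\arctan\eta'|$, then
\[
\varepsilon_1\,g\Gamma<W^3<3\,g\Gamma\sqrt{\sin\theta_*}\,.
\]
In particular $\sin\theta_*>\varepsilon_1^2/9$, so waves of small slope do not exist at any speed.
\end{enumerate}
\end{theorem}

The constant $\varepsilon_K$ comes from a compactness argument and is not explicit. We do not decide whether a point-vortex wave exists in the remaining range $\varepsilon_1<W^3/(g\Gamma)<3$.

The proof of Theorem~\ref{thmA} has three steps. First, a Pohozaev identity shows that the vortex of a slow wave is deep and that the interior flow is close to the flow under a flat lid. The identity extends the one used by Hur \cite{Hur}. We derive it from a conformal version of the flow force flux function of Kozlov, Lokharu and Wheeler \cite{KLW}. We also show that the core acts on its exterior like a point vortex. This is an approximate form of the radial symmetry theorem of G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}, see also \cite{FWXZ}. We prove it by the isoperimetric method of Lions \cite{Lions}.

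Second, we must exclude steep ripples, which interior estimates do not see. Their natural wavelength tends to zero at the stagnation points. We use an exact identity with singular weights, in which every term on the surface has a favorable sign.

Third, following Lewy \cite{Lewy}, we read Bernoulli's condition as a complex differential equation for the squared surface speed. Each stagnation point selects one solution, and a wave forces the two to coincide. We continue this solution to the core scale and obtain a contradiction there. No exponentially small quantity has to be computed.

\subsection{Notation and conventions}
\begin{itemize}
\item We write $z=x+\ii y$, $\Pi_-=\{y<0\}$, and $f^\#(z)=\overline{f(\bar z)}$. Circles are oriented counterclockwise, and $\|\cdot\|_2$ is the norm of $L^2(\R)$.
\item The stream function satisfies $v=(\partial_2\Psi,-\partial_1\Psi)$, so that $\omega=-\Delta\Psi$.
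\item From Section~\ref{sec3} on, we work with a sequence of waves, omit its index, and pass to subsequences freely. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of the index, which is assumed large.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec2} contains the conformal formulation and the identities valid at every speed. The three steps above occupy Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}.

\section{Conformal reduction and integral identities}\label{sec2}

Throughout this section we fix a wave as in Definition~\ref{def}.

\subsection{Conformal parametrization}

\begin{lemma}\label{lem-conf}
There is a conformal map $Z:\Pi_-\to\Omega$ of class $C^2$ on $\overline{\Pi_-}$, with $\Re Z'>0$ there, such that $Y:=\Im Z|_\R$ satisfies
\begin{equation}\label{Zrep}
Z'(z)=1-\frac1\pi\int_\R\frac{Y(t)}{(t-z)^2}\,dt,\qquad z\in\Pi_-.
\end{equation}
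Let $m$ be the image of the probability measure $\omega/\Gamma$ under $Z^{-1}$. Outside $\supp m$,
\begin{equation}\label{Vrep}
V:=\bigl((v_1-\ii v_2)\circ Z\bigr)Z'=W+\frac{\ii\Gamma}{2\pi}\int\Bigl(\frac1{z-\bar t}-\frac1{z-t}\Bigr)dm(t).
\end{equation}
For every circle $\cC\subset\Pi_-$ enclosing $\supp m$,
\begin{equation}\label{force}
\oint_\cC\frac{V^2}{Z'}\,dz=0 .
\end{equation}
Moreover $W\ne0$, and $Z'\to1$ at infinity in $\overline{\Pi_-}$.
\end{lemma}

\begin{proof}
Take a Riemann map fixing infinity. The Kellogg--Warschawski theorem \cite[Theorems~3.5 and~3.6]{Pom} states that such a map extends in $C^{2,\alpha}$, with nonzero derivative, to a $C^{2,\alpha}$ boundary. We apply it locally. The function $\sup\eta-\Im Z$ is positive and harmonic with bounded boundary values. Hence $\Im Z$ is the Poisson integral of $Y$ plus $cy$, with $c>0$. A dilation of $z$ gives $c=1$, and \eqref{Zrep} follows.

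Put $u=\Im Z^{-1}$. For $t>0$, the harmonic function $u(\zeta-\ii t)-u(\zeta)$ is bounded in $\Omega$ and negative on $\partial\Omega$. It is therefore negative, and $\Re(1/Z')=\partial_2u\ge0$. The inequality is strict on $\R$ because the surface has no vertical tangent, and hence it is strict everywhere.

Normalize $\Psi=0$ on $\partial\Omega$. The difference between $\Psi\circ Z$ and the Green potential of $\Gamma m$ is harmonic, vanishes on $\R$, and is $O(1+|y|)$. It is thus a multiple of $y$, and the multiple is $W$ by \eqref{1c}. This proves \eqref{Vrep}.

The integral in \eqref{force} equals $\oint_{Z(\cC)}(v_1-\ii v_2)^2d\zeta$. In case (b), each residue is a multiple of the regular drift and vanishes. In case (a), the momentum equation gives $\oint(v(v\cdot n)+(\mathsf P+g\zeta_2)n)\,ds=0$ on $Z(\cC)$. Since $\mathsf P+g\zeta_2+|v|^2/2$ is constant on this curve, we get $\oint(v(v\cdot n)-|v|^2n/2)\,ds=0$, which is \eqref{force}.

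Suppose that $W=0$. Then $V=O(|z|^{-2})$ and $V<0$ on $\R$. For $t>0$ the function $H_t=1/(Z'+t)$ is bounded, so
\[
\int_\R V^2\Re H_t\,dx=-\Re\oint_\cC V^2H_t\,dz\longrightarrow0\qquad\text{as }t\to0.
\]
This contradicts Fatou's lemma. Hence $W\neq0$, and \eqref{1c} and \eqref{Vrep} give $Z'\to1$.
\end{proof}

We set
\[
\gamma:=\frac{\Gamma}{2\pi W},\qquad \mu:=\frac g{W^2},\qquad R:=\frac VW,\qquad \bar a:=\int|\Im t|\,dm(t).
\]
Then $2\pi\mu\gamma=g\Gamma/W^3$. Formula \eqref{Vrep} extends $R$ across the real axis, with $R^\#=R$ and
\begin{equation}\label{Rreal}
R(x)=1-2\gamma\int\frac{|\Im t|}{|x-t|^2}\,dm(t),\qquad R(z)=1-\frac{2\gamma\bar a}{z^2}+O(|z|^{-3}).
\end{equation}
Bernoulli's condition reads
\begin{equation}\label{bern}
p:=1-2\mu Y=\frac{R^2}{|Z'|^2}\qquad\text{on }\R .
\end{equation}
From \eqref{Zrep} we have
\begin{equation}\label{interior}
|Z'(z)-1|\le\|Y\|_\infty|y|^{-1},\qquad |Z'(z)-1|\le\|Y\|_2\,|y|^{-3/2}.
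\end{equation}
We may translate $z$ horizontally and dilate $z$ and $\zeta$ by a common factor. This rescales $\gamma$ and $1/\mu$ as lengths, and preserves $\mu\gamma$ and condition \eqref{core}.

\subsection{Two integral identities}

\begin{lemma}\label{lem-id}
We have $Y\in L^2(\R)$ and
\begin{gather}
\int_\R(R^2-1)\Re\frac1{Z'}\,dx=0,\label{id1}\\
\mu\|Y\|_2^2=4\pi\gamma\bar a+\Im\oint_\cC\frac{zR^2}{Z'}\,dz=\Im\oint_\cC zR^2\Bigl(\frac1{Z'}-1\Bigr)dz.\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
The function $(R^2-1)/Z'$ is $O(|z|^{-2})$, and its integral over $\cC$ vanishes by \eqref{force}. Moving the contour to $\R$ gives \eqref{id1}.

By \eqref{force} again, there is a single-valued function $G$ on the part of $\overline{\Pi_-}$ on and outside $\cC$ with
\[
G'=\frac{R^2}{Z'}+Z'-2=\frac{R^2-1}{Z'}+\frac{(Z'-1)^2}{Z'} .
\]
On $\R$ we have $R^2/Z'=p\overline{Z'}$, so $\Im G'=2\mu YY'$. We choose the constant so that $\Im G=\mu Y^2$ on $\R$. Outside $\cC$, let
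\[
G_0(z):=\frac1{2\pi\ii}\oint_\cC\frac{G(t)}{z-t}\,dt=\frac\beta z+O(|z|^{-2}),\qquad \beta=-\frac1{2\pi\ii}\oint_\cC\frac{zR^2}{Z'}\,dz .
\]
Then $G-G_0-G_0^\#$ extends holomorphically to $\Pi_-$, is $o(|z|)$, and has imaginary part $\mu Y^2$ on $\R$. Its imaginary part is therefore the Poisson integral of $\mu Y^2$. For large $L$ this gives
\begin{equation}\label{Gdeep}
\Im G(-\ii L)=\frac\mu\pi\int_\R\frac{LY^2}{x^2+L^2}\,dx+\frac{2\Re\beta}L+O(L^{-2}).
\end{equation}
The right side tends to zero because $Y\to0$. Hence $\Im G(-\ii L)=\int_L^\infty\Re G'(-\ii t)\,dt$.

By the first bound in \eqref{interior}, this integral is $O(1/L)$. Multiplying \eqref{Gdeep} by $L$ shows that $Y\in L^2$. The second bound in \eqref{interior} then gives $L\Im G(-\ii L)\to4\gamma\bar a$, which proves the first equality in \eqref{id2}. Finally, moving $\cC$ to the boundary of a large half-disk and using \eqref{Rreal}, we find $\Im\oint_\cC zR^2dz=-4\pi\gamma\bar a$. This proves the second equality.
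\end{proof}

\subsection{Stagnation points and the upper bound for the speed}

\begin{proposition}\label{prop-speed}
We have $W>0$ and $\min_\R R<-1$. The surface contains at least two stagnation points. For a single point vortex, $W^3<3g\Gamma\sqrt{\sin\theta_*}$.
\end{proposition}

\begin{proof}
By \eqref{id1}, $R^2-1$ changes sign. If $\gamma<0$, then $R>1$ by \eqref{Rreal}, which is impossible. Thus $\gamma>0$ and $R<1$, so $R<-1$ somewhere. Since $R\to1$ at both ends, $R$ has at least two zeros.

Place a single point vortex at $z=-\ii$. Then $R=1-2\gamma/(1+z^2)$, and $\gamma>1$. At $-\ii$ the function $R^2/Z'$ has principal part $-\gamma^2Z'(-\ii)^{-1}(z+\ii)^{-2}$. Hence \eqref{id2} gives
\[
\|1-p\|_2^2=4\mu\Bigl(4\pi\gamma-2\pi\gamma^2\Re\frac1{Z'(-\ii)}\Bigr)<16\pi\mu\gamma .
\]
Put $b=3\mu\sin\theta_*$. By \eqref{bern}, $|(p^{3/2})'|=3\mu|R||Y'|/|Z'|\le b|R|$. Let $\pm x_0$ be the zeros of $R$. For $|x|>x_0$ we have $0<R<1$, and so $p\le(b(|x|-x_0))^{2/3}$. Therefore
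\[
\|1-p\|_2^2\ge\frac2b\int_0^1(1-t^{2/3})^2dt=\frac{16}{105\,\mu\sin\theta_*}.
\]
Since $\gamma>1$, the two bounds give $(2\pi\mu\gamma)^2\sin\theta_*>4\pi/105>1/9$.
\end{proof}

Theorem~\ref{thmB} follows from Proposition~\ref{prop-speed} and Theorem~\ref{thmA} with $K=1$. The rest of the paper proves Theorem~\ref{thmA}.

\section{The small-speed limit}\label{sec3}

Suppose that Theorem~\ref{thmA} fails for some $K$. Then there is a sequence of waves satisfying \eqref{core} with $\mu\gamma\to\infty$. We normalize each of them by $Z(-\ii)=\zeta_0$. Condition \eqref{core} gives $r\lesssim(\gamma^2/\mu)^{1/3}$. The Schwarz lemma for $Z^{-1}$ on $B_{2r}(\zeta_0)$ gives
\[
\supp m\subset\Delta:=\{|z+\ii|\le\tfrac12|z-\ii|\}.
\]
On the disk $\Delta$ we have $\frac13\le|y|\le3$. Hence $\gamma>\frac13$, by \eqref{Rreal} and Proposition~\ref{prop-speed}. From now on,
\[
\cC:=\{|z+\ii|=\tfrac23|z-\ii|\}.
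\]

\subsection{Location of the vortex}

\begin{proposition}\label{prop-outer}
We have $\mu\to\infty$ and
\[
\|Y\|_2\lesssim\mu^{-1},\qquad \sup_{t\in\supp m}|t+\ii|\lesssim\mu^{-1/3},\qquad \gamma=2+O(\mu^{-1/3}).
\]
\end{proposition}

\begin{proof}
We first show that $\gamma$ is bounded. Suppose that $\gamma\to\infty$, and put $\lambda=|Z'(-\ii)|$ and $H=\lambda/Z'$. Then $H$ is bounded, $\Re H>0$, and
\[
\int_\R\frac{\Re H}{1+x^2}\,dx=\pi\Re H(-\ii)\le\pi.
\]
Let $k=1-R\asymp\gamma/(1+x^2)$. Identity \eqref{id1} says that $\int k^2\Re H=2\int k\Re H$. Hence $\int\Re H\,(1+x^2)^{-2}\lesssim1/\gamma$, and by Cauchy--Schwarz $\int\Re H\,(1+x^2)^{-3/2}\to0$.

For fixed $z\in\Pi_-$ we have $|z-t|^{-2}=(1+t^2)^{-1}+O((1+t^2)^{-3/2})$ for $t\in\R$. The Poisson formula therefore shows that a locally uniform limit of $H$ has real part $c|y|$ with $c\ge0$. Thus
\[
H\to\ii(cz+d),\qquad d\in\R,\quad c^2+d^2=1 .
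\]
We may also assume that $m$ converges weakly. Then $R/\gamma\to R_\infty$, where $R_\infty<0$ on $\R$ and $R_\infty=O(|z|^{-2})$. Passing to the limit in \eqref{force} and moving the contour gives $\int_\R R_\infty^2(cx+d)\,dx=0$. This forces $c>0$, and
\[
\frac\lambda{\gamma^2}\Im\oint_\cC\frac{zR^2}{Z'}\,dz\longrightarrow-\int_\R R_\infty^2\,x(cx+d)\,dx=-\frac1c\int_\R R_\infty^2(cx+d)^2dx<0 .
\]
By \eqref{id2}, $0\le\mu\|Y\|_2^2\le12\pi\gamma-c_0\gamma^2/\lambda$ for some $c_0>0$. Hence $\lambda\gtrsim\gamma$ and $\|Y\|_2^2\lesssim\gamma/\mu=o(\gamma^2)$. This contradicts the bound $\lambda\le1+\|Y\|_2$ from \eqref{interior}.

So $\gamma$ is bounded and $\mu\to\infty$. Let $L=1+(2\|Y\|_2)^{2/3}$. By \eqref{interior}, $\Re Z'(-\ii L)\ge\frac12$. Harnack's inequality in $\Pi_-$ then gives $\Re Z'\gtrsim1/L$ on $\cC$. Now \eqref{id2} gives $\mu\|Y\|_2^2\lesssim1+\|Y\|_2^{2/3}$, so $\|Y\|_2\to0$. Consequently $|1/Z'-1|\lesssim\|Y\|_2$ on $\cC$, and the last expression in \eqref{id2} gives $\|Y\|_2\lesssim1/\mu$.

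In particular $\Re Z'\ge\frac12$ on $\Delta$, so $|t+\ii|\le2r\lesssim\mu^{-1/3}$ on $\supp m$. On $\cC$ we thus have $R=1-2\gamma/(1+z^2)+O(\mu^{-1/3})$. Evaluating \eqref{force} by residues gives $4\pi\gamma(1-\gamma/2)=O(\mu^{-1/3})$. Since $\gamma>\frac13$, the last claim follows.
\end{proof}

It follows that $Z'\to1$ locally uniformly in $\Pi_-$. Away from $\pm\ii$, we have $R=R_*+O(\mu^{-1/3})$, where
\[
R_*(z):=\frac{z^2-3}{z^2+1}.
\]

\subsection{Rigidity of the core}

The core may be as large as the length $\mu^{-1/3}$ on which the contradiction will appear. We therefore need its exterior field on that scale.

\begin{lemma}\label{lem-rigid}
Consider a sequence of steady flows near $\overline{B_4(0)}$, of type {\rm(a)} or {\rm(b)} in Definition~\ref{def}, with $\supp\omega\subset\overline{B_1(0)}$ and $\int\omega=1$. Suppose that their stream functions are
\[
\Psi=-\frac1{2\pi}\log|\cdot|*\omega+\Psi_0,\qquad \Psi_0\to0\text{ in }C^1(\overline{B_4(0)}).
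\]
Then, along a subsequence, there is $c\in\mathbb C$ such that $\int f\,d\omega\to f(c)$ for every holomorphic polynomial $f$.
\end{lemma}

\begin{proof}
For point vortices of circulations $\Gamma_j$ at points $\zeta^j$, the equilibrium conditions give $\sum_{k\ne j}\Gamma_k/(\zeta^j-\zeta^k)=o(1)$, uniformly in $j$. Multiplying by $\Gamma_j\zeta^j$ and summing, we get $\sum_{j\ne k}\Gamma_j\Gamma_k\to0$. Hence $\max_j\Gamma_j\ge\sum_j\Gamma_j^2\to1$, and the claim follows.

Now let $\omega\in L^\infty$, and put $t_0=-\frac1{2\pi}\log\frac52$. Then $\Psi>t_0$ on $\overline{B_1}$ and $\Psi<t_0$ on $\partial B_4$. We use the Morse--Sard theorem of \cite{DP}: the critical values of a planar function of class $W^{2,s}_{\rm loc}$, $s>2$, form a null set. So for almost every $t>t_0$, the set $\{\Psi=t\}\cap B_4$ is a finite union of regular $C^1$ Jordan curves $L_j$. Since $\Psi$ is superharmonic, their interiors $U_j$ are the components of $\{\Psi>t\}\cap B_4$. Put
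\[
A_j=|U_j|,\qquad T_j=\oint_{L_j}\frac{ds}{|\nabla\Psi|},\qquad \Gamma_j=\oint_{L_j}|\nabla\Psi|\,ds=\int_{U_j}\omega,\qquad \Gamma(t)=\sum_j\Gamma_j .
\]

The Euler equation states that $\omega\nabla\Psi$ is the gradient of a Lipschitz function. Near a regular point of $\Psi$, this function depends only on $\Psi$. Hence, for almost every $t$, the vorticity equals a constant $\omega_j$ almost everywhere on $L_j$.

Define a measure on pairs $(t,j)$ by $d\nu=\omega_jT_j\,dt$. Since $\omega=-\Delta\Psi$ vanishes almost everywhere on $\{\nabla\Psi=0\}$, the coarea formula shows that the $t$-marginal of $\nu$ is the image of $\omega$ under $\Psi$. This is a probability measure without atoms, and its tail function is $\Gamma(t)$. Thus $\Gamma(t)$ is uniformly distributed on $[0,1]$ under $\nu$. Symmetrizing the logarithmic kernel, and then using the coarea formula, we find
\[
\frac1{4\pi}+o(1)=-\int\omega\,\zeta\cdot\nabla\Psi=\int\sum_j2\omega_jA_j\,dt .
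\]
Since $\int\Gamma(t)\,d\nu=\frac12$, this means that
\begin{equation}\label{deficit}
\int\Bigl(\Gamma(t)-\frac{4\pi A_j}{T_j}\Bigr)d\nu\longrightarrow0 .
\end{equation}

Traverse $L_j$ with the fluid velocity and rescale its period $T_j$ to $2\pi$. This gives a counterclockwise parametrization $\zeta(\vartheta)=\sum_k c_ke^{\ii k\vartheta}$. As in Hurwitz's proof of the isoperimetric inequality,
\[
\frac{4\pi A_j}{T_j}=\frac{4\pi^2}{T_j}\sum_kk|c_k|^2\le\frac{4\pi^2}{T_j}N=\Gamma_j\le\Gamma(t),\qquad N:=\sum_kk^2|c_k|^2 .
\]
So the integrand in \eqref{deficit} is nonnegative. Choose $\delta\to0$ such that the integral is less than $\delta^2$. The set $\{\Gamma(t)>1-\delta\}$ has measure $\delta$. It therefore contains a pair $(t,j)$ with $\omega_j>0$ and
\[
1-2\delta\le4\pi A_j/T_j\le\Gamma_j\le1 .
\]

Since $\omega_j>0$, this curve lies in $\overline{B_1}$, and $|c_0|,|c_1|\le1$. Also $\sum(k^2-k)|c_k|^2\le2\delta N$, whence $\sum_{k\ne1}k^2|c_k|^2\le4\delta N$. It follows that $\zeta(\vartheta)-c_0-c_1e^{\ii\vartheta}\to0$ uniformly and $|\zeta'|^2/N\to1$ in $L^1$. By Green's formula and the mean value property,
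\[
\int_{U_j}f\omega=\oint_{L_j}f|\nabla\Psi|\,ds=\Gamma_j\int_0^{2\pi}f(\zeta(\vartheta))\frac{|\zeta'|^2}N\,\frac{d\vartheta}{2\pi}=f(c_0)+o(1).
\]
The vorticity outside $U_j$ has mass at most $2\delta$. We take $c$ to be a limit of $c_0$.
\end{proof}

\begin{proposition}\label{prop-core}
There are $C_0>0$ and $w_0\in\mathbb C$ such that
\[
\mu^{-1/3}R(-\ii+\mu^{-1/3}w)\longrightarrow-\frac{2\ii}{w-w_0}\qquad\text{locally uniformly in }|w|>C_0.
\]
\end{proposition}

\begin{proof}
Subtract from $(v_1-\ii v_2)/W$ the whole-plane field of $\omega/W$. The remainder is holomorphic in $B_{1/2}(\zeta_0)$. By Proposition~\ref{prop-outer} it is $O(1)$ on the boundary of this disk, and hence inside. Now take as unit of length a fixed multiple of $\mu^{-1/3}$ exceeding $r$, and normalize the circulation to one. The remainder becomes $O(\mu^{-1/3})$, so Lemma~\ref{lem-rigid} applies.

Since $Z'\to1$ near $-\ii$, the map $Z$ converges on this scale to a translation. Thus, in the variable $w$, the measures $m$ have uniformly bounded supports, and their moments $\int w^k\,dm$ tend to $w_0^k$ for some $w_0$. The claim follows from \eqref{Vrep} and $\gamma\to2$.
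\end{proof}

\section{Estimates up to the free surface}\label{sec4}

The bound \eqref{interior} degenerates on $\R$. In this section we prove that $Z'\to1$ up to the boundary, including at the stagnation points.

\subsection{The reference profile}

Let $\mathbb A$ be the annulus $\frac35\le|z+\ii|/|z-\ii|\le\frac53$ on the Riemann sphere. It contains $\cC$ and $\R\cup\{\infty\}$ in its interior. By Rouch\'e's theorem and $R^\#=R$, the function $R$ has exactly two zeros in $\mathbb A$. They are simple and real:
\begin{equation}\label{zeros}
x_\pm=\pm\sqrt3+O(\mu^{-1/3}).
\end{equation}
The Laurent decomposition in the variable $(z+\ii)/(z-\ii)$ gives $R^2-1=h+h^\#$. Here $h$ is holomorphic and uniformly bounded in a fixed neighborhood of $\mathbb A\cup\Pi_-$, and $h(\infty)=0$. Put
\[
\Lambda_1:=1-\ii h'/\mu .
\]
On $\R$, the function $-\ii h/\mu$ has imaginary part $(1-R^2)/(2\mu)$. Comparison with \eqref{Zrep} gives
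\begin{equation}\label{diff}
Z'(z)-\Lambda_1(z)=\frac1{2\pi\mu}\int_\R\frac{p(t)-R(t)^2}{(t-z)^2}\,dt .
\end{equation}

We call \emph{reference profile} any function
\[
\Lambda=\Lambda_1+\frac{b_0+b_1z}{(1+z^2)^2},\qquad b_0,b_1\in\R,\quad |b_0|+|b_1|\le1/\mu,
\]
and we associate with it
\[
q:=\frac{R^2}{\Lambda\Lambda^\#},\qquad D:=q'-\ii\mu(\Lambda-\Lambda^\#)=(q-R^2)' .
\]
On $\mathbb A$, the functions $\Lambda-1$, $q-R^2$ and $D$ are $O(1/\mu)$. The function $q$ is positive on $\R$ except for double zeros at $x_\pm$, and $q=1+O(|z|^{-2})$ at infinity. Moreover $D(x_\pm)=0$, and $\Lambda(x_\pm)$ is real.

\begin{lemma}\label{lem-convex}
On $\R\setminus\{x_\pm\}$ we have $-(\log q)''\ge q^{-1}(1+x^2)^{-2}$.
\end{lemma}

\begin{proof}
The function $-(1+z^2)^2q(\log q)''=(1+z^2)^2(q'^2/q-q'')$ is holomorphic on $\mathbb A$, including at $x_\pm$ and $\infty$. On $\partial\mathbb A$ it converges uniformly to the same expression for $R_*^2$. By the maximum principle it converges uniformly on $\R$. The limit is
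\[
\frac{16(3x^4-2x^2+3)}{(1+x^2)^2}\ge16.\qedhere
\]
\end{proof}

\subsection{A weighted identity}

For a reference profile $\Lambda$, put
\[
f:=1-\frac\Lambda{Z'},\qquad \rho:=|1-f|^2\ \text{ on }\R,\qquad M:=\max_\cC|Z'-\Lambda| .
\]
Bernoulli's condition \eqref{bern} becomes $p=q\rho$.

\begin{lemma}\label{lem-weight}
We have
\begin{equation}\label{w1}
\int_\R\frac{(\rho-1)^2}{(1+x^2)^2}\,dx+\mu\sum_\pm\frac{(Z'-\Lambda)^2}{Z'}(x_\pm)\lesssim\mu M^2+\frac M\mu ,
\end{equation}
and every term on the left is nonnegative. If $\Lambda(x_\pm)=Z'(x_\pm)$, then also
\begin{equation}\label{w2}
\int_\R\frac{(\rho-1)^2}{q\,(1+x^2)^2}\,dx\lesssim\mu M^2+\frac M\mu .
\end{equation}
\end{lemma}

\begin{proof}
Between $\cC$ and $\R$, consider the holomorphic function
\[
J:=qf^2Z'+\frac\ii\mu qDf=q\Bigl(Z'-\Lambda-\Lambda^\#+\frac{\Lambda\Lambda^\#}{Z'}\Bigr)+\frac\ii\mu qq'f .
\]
On $\R$, the first term on the right has imaginary part $q(1-\rho)Y'=(p-q)p'/(2\mu)$. For the second term we use $2\Re f=|f|^2-(\rho-1)$. The result is the exact identity
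\begin{equation}\label{key}
4\mu\Im J=\bigl(q^2(\rho-1)^2\bigr)'+(q^2)'|f|^2\qquad\text{on }\R .
\end{equation}

For $n=1,2$, let $\varphi_n=-(q^{-n})'$. Then $\varphi_n(q^2)'\ge0$. By Lemma~\ref{lem-convex},
\[
-\varphi_n'\,q^2\ge-q^{2-n}(\log q)''\ge q^{1-n}(1+x^2)^{-2}.
\]
We integrate $\varphi_nJ$ along $\R$, passing below $x_\pm$ on small semicircles. Since $\varphi_nJ=O(|z|^{-3})$, the integral equals $-\oint_\cC\varphi_nJ\,dz=O(M^2+\mu^{-2}M)$. We check below that $(z-x_\pm)\varphi_nJ$ has a limit $c_\pm$ at $x_\pm$. Each semicircle then contributes $\ii\pi c_\pm$ as its radius tends to zero.

On the real intervals we use \eqref{key} and integrate by parts. The boundary terms $\varphi_nq^2(\rho-1)^2$ vanish at infinity and are $O(|x-x_\pm|)$ near $x_\pm$. For $n=2$ this uses $\rho(x_\pm)=1$ and $\rho\in C^1$. We obtain
\[
\int_\R\frac{q^{1-n}(\rho-1)^2}{(1+x^2)^2}\,dx+4\pi\mu\sum_\pm\Re c_\pm\lesssim\mu M^2+\frac M\mu .
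\]

It remains to compute $c_\pm$. All functions below are evaluated at $x_\pm$. Since $p$ has a minimum there, $Y'=0$ and $Z'>0$. For $n=1$ we have $\varphi_1q=q'/q$ and $D=0$. Hence $c_\pm=2(Z'-\Lambda)^2/Z'\ge0$, which proves \eqref{w1}.

For $n=2$ we have $\varphi_2q=2q'/q^2$ and $f=D=0$. Since $f$ is $C^1$ up to the boundary,
\[
c_\pm=\frac8{q''}\Bigl(Z'f'^2+\frac\ii\mu D'f'\Bigr),\qquad f'=\frac{Z''-\Lambda'}{Z'} .
\]
From $\rho=1$ we get $-2\mu Y''=p''=q''$, and so $D'=q''+2\mu\Im\Lambda'=-2\mu Z'\Im f'$. Therefore $\Re c_\pm=8Z'|f'|^2/q''\ge0$, which proves \eqref{w2}.
\end{proof}

\subsection{Uniform convergence}

\begin{proposition}\label{prop-unif}
$Z'\to1$ uniformly on $\{|x|\le2,\ y\le0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: integral bounds.} Take first $\Lambda=\Lambda_1$. Then $M\lesssim1/\mu$, and \eqref{w1} gives $\|(p-R^2)/(1+x^2)\|_2\lesssim\mu^{-1/2}$. Proposition~\ref{prop-outer} gives $\|p-R^2\|_2\lesssim1$. By H\"older's inequality,
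\begin{equation}\label{L1}
\int_\R\frac{|p-R^2|}{1+x^2}\,dx\lesssim\|p-R^2\|_2^{1/2}\,\Bigl\|\frac{p-R^2}{1+x^2}\Bigr\|_2^{1/2}\lesssim\mu^{-1/4}.
\end{equation}
Now \eqref{diff} gives $M\lesssim\mu^{-5/4}$. Using \eqref{w1} again, we get $|Z'-\Lambda_1|\lesssim\mu^{-5/4}$ at $x_\pm$, where both functions are real.

We can therefore choose $b_0,b_1=O(\mu^{-5/4})$ so that $\Lambda(x_\pm)=Z'(x_\pm)$. We keep this $\Lambda$ for the rest of the proof. It still satisfies $M\lesssim\mu^{-5/4}$, so \eqref{w2} gives
\begin{equation}\label{L2}
\int_{-5}^5(\rho-1)^2\,\frac{dx}q\lesssim\mu^{-3/2}.
\end{equation}

\emph{Step 2: the modulus.} Differentiating $p=q\rho$ gives $q\rho'=-2\mu Y'-q'\rho$. Since $|Y'|\le|Z'|=|\Lambda|\rho^{-1/2}$, we have
\begin{equation}\label{lip}
q|\rho'|\lesssim\mu\qquad\text{wherever }|\rho-1|\le\tfrac12 .
\end{equation}
Suppose that $|\rho-1|=\delta\in(0,\frac14]$ at some point of $[-4,4]$. By \eqref{lip}, $|\rho-1|\ge\delta/2$ on an interval $I\subset[-5,5]$ with $\int_Idx/q\gtrsim\delta/\mu$. Then \eqref{L2} gives $\delta^3\lesssim\mu^{-1/2}$. Since $\rho$ is continuous and $\rho(x_\pm)=1$, it follows that $|\rho-1|\lesssim\mu^{-1/6}$ on $[-4,4]$.

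\emph{Step 3: the argument.} Write $\log Z'=\tau+\ii\theta$ with $|\theta|<\pi/2$. For each wave this function is bounded. On $\R$ we have $\tau=\log|\Lambda|-\frac12\log\rho$, so $\tau\to0$ uniformly on $[-4,4]$. For $|x|\ge4$ we have $q\gtrsim1$, so the negative part of $\tau$ is $O(|p-R^2|+1/\mu)$ there. Also $\int\tau/(1+x^2)=\pi\log|Z'(-\ii)|\to0$. Together with \eqref{L1}, this gives
\begin{equation}\label{tau}
\int_\R\frac{|\tau|}{1+x^2}\,dx\longrightarrow0 .
\end{equation}

The conjugate function formula reads
\[
|\theta(x)-\theta(-\ii)|=\frac1\pi\Bigl|\,\mathrm{p.v.}\!\int_\R\tau(t)\Bigl(\frac1{x-t}+\frac t{1+t^2}\Bigr)dt\Bigr| .
\]
We use \eqref{tau} and the fact that $\log|\Lambda|\to0$ in $C^1([-4,4])$. Uniformly for $|x|\le3$, we get
\[
|\theta(x)|\le o(1)+\Bigl|\,\mathrm{p.v.}\!\int_{-4}^4\frac{\log\rho(t)}{x-t}\,dt\Bigr| .
\]
Let $x\ne x_\pm$ and $\ell=\mu^{-7/6}q(x)$. The function $\sqrt q$ is uniformly Lipschitz. Hence $q(t)\lesssim q(x)+(t-x)^2$ for all $t$, and $q(t)\asymp q(x)$ for $|t-x|\le\ell$. By \eqref{lip}, the range $|t-x|\le\ell$ contributes $O(\mu\ell/q(x))=O(\mu^{-1/6})$. By \eqref{L2} and Cauchy--Schwarz, the remaining range contributes at most a constant times
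\[
\mu^{-3/4}\bigl(q(x)/\ell+1\bigr)^{1/2}\lesssim\mu^{-1/6}.
\]
By continuity, $\log Z'\to0$ uniformly on $[-3,3]$.

Finally, the Poisson formula and \eqref{tau} give $|\log Z'(z)|\le o(1)+C|y|$ for $|x|\le2$. On $\{y\le-\delta\}$, for any fixed $\delta>0$, the convergence is uniform by \eqref{interior}.
\end{proof}

\section{Analytic continuation and the inner equation}\label{sec5}

Between the stagnation points we have $p>0$ and $p'=\ii\mu(Z'-\overline{Z'})$. By \eqref{bern},
\begin{equation}\label{ode}
p'=\ii\mu\Bigl(Z'-\frac{R^2}{pZ'}\Bigr).
\end{equation}
The coefficients of this equation are holomorphic in $\Pi_-\setminus\supp m$. We use it to continue $p$ toward the core.

\subsection{Solutions along rays}

\begin{lemma}\label{lem-ray}
Let $\mu>0$, $|e|=1$ and $\Im e\ge\frac12$. Let $U\subset\mathbb C$ be a set that contains the ray $\{\chi-te:t\ge0\}$ for each $\chi\in U$. Let $a_1,a_2,a_3$ be continuous on $U$ and holomorphic in its interior, with
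\begin{equation}\label{small}
|a_1-1|+|a_2-1|+|a_3|\le\tfrac1{100}.
\end{equation}
Then the equation
\begin{equation}\label{model}
s'=\ii\mu\bigl(a_1-a_2/s-a_3s\bigr)
\end{equation}
has a solution, continuous on $U$ and holomorphic in its interior, with $|s-1|\le\frac1{25}$. On each of these rays there is only one solution with $|s-1|\le\frac1{10}$.
\end{lemma}

\begin{proof}
With $s=1+u$, the equation is $u'=\ii\mu(u+N(u))$, where
\[
N(u)=a_1-\frac{a_2}{1+u}-a_3(1+u)-u .
\]
We have $|N(0)|\le\frac1{100}$, and $|\partial_uN|\le\frac14$ for $|u|\le\frac1{10}$. The function $e^{\ii\mu\chi}$ is unbounded on each ray. So solutions with $|u|\le\frac1{10}$ are exactly the fixed points, with this bound, of
\[
u\longmapsto\ii\mu e\int_0^\infty\exp(\ii\mu et)\,N(u)(\chi-te)\,dt .
\]
The kernel has $L^1$ norm $1/\Im e\le2$. The map therefore has Lipschitz constant $\frac12$ in the supremum norm on $\{|u|\le\frac1{10}\}$. It preserves the ball $\{|u|\le\frac1{25}\}$, as well as continuity and holomorphy.
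\end{proof}

\subsection{The inner equation}

\begin{lemma}\label{lem-inner}
Let $L>0$ and $\Sigma=\{|\xi|>L,\ -\frac\pi5<\arg\xi<\frac{6\pi}5\}$. The equation
\begin{equation}\label{inner}
S'=\ii\Bigl(1-\frac1S\Bigr)+\frac{2S}{3\xi}
\end{equation}
has no holomorphic solution on $\Sigma$ with $|S-1|\le\frac1{10}$.
\end{lemma}

\begin{proof}
Suppose that $S$ is such a solution. We may assume $L\ge100$. Lemma~\ref{lem-ray}, with $\mu=1$ and $e=\ii$, gives a solution $S_0$ on $\{|\Re\xi|>L\}\cup\{\Im\xi<-L\}$. This set contains $\Sigma_0=\{|\xi|>2L,\ \Im\xi<0\}$.

The intersection $\Sigma\cap\Sigma_0$ consists of two sectors. Each contains radial rays whose inward direction $e$ has $\Im e>\frac12$. On these rays $S=S_0$ by Lemma~\ref{lem-ray}, and hence $S=S_0$ on both sectors. Thus $S$ extends to a bounded, single-valued holomorphic function on $\{|\xi|>2L\}$.

It follows that $S=\sum_{n\ge0}S_nt^n$ is a convergent series in $t=\ii/\xi$. In this variable, \eqref{inner} reads
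\[
S=1+\tfrac23tS^2+t^2S\,\frac{dS}{dt}.
\]
So the constant coefficient is $1$, and
\[
S_{n+1}=\Bigl(\frac23+\frac n2\Bigr)[t^n]S^2,
\]
where $[t^n]$ denotes the coefficient of $t^n$. All coefficients are positive, and $S_{n+1}\ge(n+\frac43)S_n$ for $n\ge1$. The series therefore diverges for every $t\ne0$, a contradiction.
\end{proof}

\subsection{Continuation from the free surface to the core}

By \eqref{zeros}, a further translation and dilation, both within $O(\mu^{-1/3})$ of the identity, make $x_\pm=\pm\sqrt3$. Propositions~\ref{prop-outer} and~\ref{prop-core} remain valid, with new $C_0$ and $w_0$. By Proposition~\ref{prop-unif}, $Z'\to1$ uniformly on
\[
\mathcal O:=\{y\le0,\ |z^2-1|\le2\}\subset\{|z|\le\sqrt3\}.
\]
For $|z+\ii|\ge C_0\mu^{-1/3}$, with $C_0$ large, \eqref{Vrep} gives $R-R_*=O(\mu^{-1/3}|z+\ii|^{-2})$ in a fixed neighborhood of $\mathcal O$. Since $R$ vanishes at the simple zeros of $R_*$, it follows that
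\begin{equation}\label{ratio}
\Bigl|\frac R{R_*}-1\Bigr|\lesssim\frac{\mu^{-1/3}}{|z+\ii|}\qquad\text{for }z\in\mathcal O,\ |z+\ii|\ge C_0\mu^{-1/3}.
\end{equation}

On $\overline{\Pi_-}\setminus\{\pm\sqrt3\}$, define
\[
X(z):=\int_0^z\frac{dt}{R_*(t)^2}.
\]
It maps $(-\sqrt3,\sqrt3)$ increasingly onto $\R$, and $X(-\ii)=-\ii d_0$ with $d_0>0$. Near $-\ii$,
\begin{equation}\label{cubic}
X(z)+\ii d_0=-\tfrac1{12}(z+\ii)^3\bigl(1+O(|z+\ii|)\bigr).
\end{equation}

\begin{lemma}\label{lem-geom}
Let $\mathcal T=\{\Im\chi\le0\}\setminus\{-\ii t:t\ge d_0\}$. The inverse of $X$ on $\R$ extends to a continuous map $z:\mathcal T\to\mathcal O\setminus\{-\ii,\pm\sqrt3\}$, holomorphic in the interior, with $X(z(\chi))=\chi$. Moreover $z(\chi)\to-\ii$ as $\chi\to-\ii d_0$ in $\mathcal T$.
\end{lemma}

\begin{proof}
Solve $\dot z=-\ii R_*(z)^2$ with $z(0)=x_0\in(-\sqrt3,\sqrt3)$. Along the solution, $X=X(x_0)-\ii t$.

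If $x_0>0$, the solution enters $Q=\{x>0,\ y<0,\ |z^2-1|<2\}$. In $Q$ both $\Re R_*$ and $\Im R_*$ are negative, so $\dot x=\Im R_*^2>0$. On $(0,\sqrt3)$ the field points into $Q$, and $\sqrt3$ is an equilibrium. On the curved part of $\partial Q$ we have $R_*^2<0$, and
\[
\frac d{dt}|z^2-1|^2=4|R_*|^2(1+|z|^2)\,y<0 .
\]
So the solution stays in $Q\cap\{x\ge x_0\}$ and exists for all $t>0$. The case $x_0<0$ is symmetric. If $x_0=0$, the solution moves down the imaginary axis and reaches $-\ii$ at time $d_0$.

This defines a continuous map $z(\chi)$ on $\mathcal T$. It is holomorphic because $X'\ne0$ on its range. By \eqref{cubic}, $X$ has three local inverses on a small slit disk about $-\ii d_0$. One of them agrees with $z(\chi)$ on the segment above $-\ii d_0$, and hence on the whole slit disk. This proves the last claim.
\end{proof}

The substitution $p=R_*^2\,s(X(z))$ turns \eqref{ode} into \eqref{model}, with
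\begin{equation}\label{coef}
a_1=Z',\qquad a_2=\frac{R^2}{R_*^2Z'},\qquad a_3=\frac{(R_*^2)'}{\ii\mu},
\end{equation}
all evaluated at $z(\chi)$. For a large constant $M_0$, put
\[
U_\pm:=\{\Im\chi\le0,\ \ \Im\chi+d_0\pm\Re\chi>M_0/\mu\}\subset\mathcal T .
\]
On these sets $|\chi+\ii d_0|\ge M_0/(2\mu)$. So \eqref{cubic} gives $|z(\chi)+\ii|\gtrsim(M_0/\mu)^{1/3}$, with a constant independent of $M_0$. We also have $|(R_*^2)'|\lesssim|z+\ii|^{-3}$ on $\mathcal O$. By \eqref{ratio} and Proposition~\ref{prop-unif}, the left side of \eqref{small} is at most $CM_0^{-1/3}+o(1)$ on $U_\pm$. We fix $M_0$ so that \eqref{small} holds and $|z(\chi)+\ii|\ge2C_0\mu^{-1/3}$ there.

\begin{proposition}\label{prop-cont}
Equation \eqref{model} with the coefficients \eqref{coef} has a holomorphic solution in the interior of $U_+\cup U_-$ with $|s-1|\le\frac1{25}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem-ray}, with $e=(\mp1+\ii)/\sqrt2$, gives solutions $s_\pm$ on $U_\pm$. We claim that on $U_\pm\cap\R$ they coincide with the function $p/R_*^2$ given by the wave.

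By continuity, $s_+$ solves \eqref{model} along the half-line $U_+\cap\R$. Hence $p_+=R_*^2\,s_+(X)$ is a complex-valued solution of \eqref{ode} on an interval $(x_1,\sqrt3)$. Put $u=1-p_+/p$. Since $p/R_*^2=(R/R_*)^2/|Z'|^2\to1$ uniformly on this interval, we have $|u|\le\frac12$. Subtracting the equations for $p$ and $p_+$, and using $R^2/Z'=p\overline{Z'}$, gives
\[
(pu)'=\ii\mu\overline{Z'}\,\frac u{1-u}.
\]
So $u$ either vanishes identically or has no zero. In the second case,
\[
(\log u-u)'=\frac{\ii\mu\overline{Z'}}p-(1-u)\frac{p'}p .
\]
Since $\Re(\ii\mu\overline{Z'})=\mu Y'=-p'/2$, the real part of this equation is
\[
\bigl(\log|ue^{-u}|\bigr)'=-\Bigl(\frac32-\Re u\Bigr)\frac{p'}p .
\]
By \eqref{bern}, the $C^2$ function $p$ has a nondegenerate double zero at $\sqrt3$. Thus $p'<0$ just to the left of $\sqrt3$, and there the right side is at least $-p'/p$. Hence $|ue^{-u}|\to\infty$ as $x\to\sqrt3$, which contradicts $|u|\le\frac12$. Therefore $p_+=p$. The same argument at $-\sqrt3$, integrating to the left, applies to $s_-$.

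The set $U_+\cap U_-$ is a triangle with one side on $\R$, and $s_+=s_-$ on that side. By Schwarz reflection and the identity theorem, $s_+=s_-$ on the whole triangle.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Let $s$ be the solution of Proposition~\ref{prop-cont}, and put
\[
\xi=\mu(\chi+\ii d_0),\qquad w=\mu^{1/3}(z(\chi)+\ii).
\]
In the variable $\xi$, the sets $U_+\cup U_-$ exhaust
\[
\mathcal W=\{\Im\xi+|\Re\xi|>M_0\}.
\]
By Montel's theorem, $s$ converges locally uniformly on $\mathcal W$ to a function $s_\infty$ with $|s_\infty-1|\le\frac1{25}$. By Lemma~\ref{lem-geom} and \eqref{cubic}, $w$ converges to a branch of $(-12\xi)^{1/3}$, which we again denote by $w$. By Proposition~\ref{prop-core},
\[
a_1\to1,\qquad a_2\to\frac{w^2}{(w-w_0)^2},\qquad a_3\to\frac8{\ii w^3}.
\]
Since $d\xi/dw=-w^2/4$, the limit of \eqref{model} says that $P=-4s_\infty/w^2$ satisfies
\[
\frac{dP}{dw}=\ii\Bigl(1+\frac4{(w-w_0)^2P}\Bigr).
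\]

We now center the variables at $w_0$ by setting
\[
\tilde\xi=-\tfrac1{12}(w-w_0)^3,\qquad S=-\tfrac14(w-w_0)^2P=\frac{(w-w_0)^2}{w^2}\,s_\infty .
\]
Then $S$ solves \eqref{inner} in the variable $\tilde\xi$. The set $\mathcal W$ contains all distant points of each closed subsector of $\{-\frac\pi4<\arg\xi<\frac{5\pi}4\}$, and a translation of $w$ does not affect this property. So for large $L$, the function $S$ is holomorphic on $\{|\tilde\xi|>L,\ -\frac\pi5<\arg\tilde\xi<\frac{6\pi}5\}$ and satisfies $|S-1|\le\frac1{10}$ there. This contradicts Lemma~\ref{lem-inner}.

Hence the sequence chosen at the start of Section~\ref{sec3} does not exist. This proves Theorem~\ref{thmA}, and with it Theorem~\ref{thmB}.\qed

\end{document}
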